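\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pb}{\overline\Phi}
\newcommand{\AW}{{\sf AW}}
\newcommand{\EA}{{\sf EA}}
\newcommand{\FB}{{\sf FB}}
\newcommand{\cS}{\mathcal S}
\newcommand{\bc}{\bar c}

\title{Rankings and Personalized Recommendations under Arbitrary Capacities:\\ Sharp Welfare Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Besbes, Kanoria and Kumar study agents who choose in turn among $n$ items, guided by noisy Gaussian signals of common quality and of personal fit. They find the leading term of average welfare, of order $\sqrt{\ln n}$, when capacities are infinite and when they are all equal to one. We treat every capacity profile and every number of agents. Welfare always lies within three standard deviations of an explicit benchmark that bounds the first best from above. The gap vanishes when no item has a large market share, and we find its worst-case rate with the sharp constant. The benchmark shows a phase transition between the two known regimes. When capacities are within a fixed factor of one another, we determine welfare up to $o(1/\sqrt{\ln n})$ at every level of scarcity, including the critical one. In the unit-capacity market, this expansion shows that giving a public ranking to agents who already know their fit lowers welfare by an amount of order $\ln\ln n/\sqrt{\ln n}$.
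\end{abstract}

\section{Introduction}

A film can be streamed by any number of viewers, while an apartment goes to a single tenant. Most markets lie between these cases. University programs, for example, differ widely in size, and their seats may far outnumber the applicants or barely suffice. A planner who is deciding between better public rankings and better personalized advice needs to know what each is worth in such a market.

Besbes, Kanoria and Kumar \cite{BKK} give a simple model for this comparison. The perceived utility of an item is a constant $\mu$ plus two independent centered Gaussian terms. The first has standard deviation $a$ and is shared by all agents; it carries the information in a ranking. The second has standard deviation $b$ and is specific to the agent; it carries the information in a personalized recommendation. Write $\sigma=\sqrt{a^2+b^2}$ and $\ell_n=\sqrt{2\ln n}$. The main theorem of \cite{BKK} states that average welfare is
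\begin{equation}\label{eq:bkk}
(\sigma+o(1))\,\ell_n\ \text{ with infinite capacities},\qquad (b+o(1))\,\ell_n\ \text{ with $n$ agents and unit capacities}.
\end{equation}
Welfare formulas for other capacity profiles are left open there. The error terms in \eqref{eq:bkk} are also too large to detect whether the two tools interfere with each other. We therefore ask:
\begin{quote}
\emph{What is average welfare for an arbitrary capacity profile, and how much of the attainable welfare is lost when agents choose for themselves?}
\end{quote}

\subsection{Main Contributions}

\begin{itemize}
\item \textbf{One formula for all markets.} We define a benchmark $\EA$ by a one-dimensional equation. For all market sizes, capacities and noise levels, welfare lies between $\EA-3\sigma$ and $\EA$, and so does the first best. If the largest market share in the benchmark is $\bar x$, the worst-case gap is $(1+o(1))\,\sigma\ln\ln(1/\bar x)/\sqrt{2\ln(1/\bar x)}$ as $\bar x\to0$ (Theorem~\ref{thm:main}).

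\item \textbf{The role of capacities.} Suppose that demand suffices to fill $n^\eta$ items of equal capacity. Scarcity has no first-order effect on welfare up to $\eta=b^2/\sigma^2$. Past this point the leading constant is $a\sqrt{1-\eta}+b\sqrt\eta$ (Corollary~\ref{cor:phase}). We also solve the balanced many-to-one problem raised in \cite{BKK} (Corollary~\ref{cor:balanced}).

\item \textbf{Expansion to order $1/\ell_n$.} For comparable capacities and any number of agents, we determine welfare with error $o(1/\ell_n)$ (Theorem~\ref{thm:fine}). In the unit-capacity market of \eqref{eq:bkk}, with $a,b>0$ and Euler's constant $\gamma$, welfare is
\begin{equation}\label{eq:unit}
\mu+b\,\ell_n-\frac b{\ell_n}\Big[\ln\Big(\frac{4\pi a}{b}\ln n\Big)+\frac12-2\gamma+o(1)\Big].
\end{equation}
The bracket increases with $a$, so a more accurate ranking is harmful (Corollary~\ref{cor:harm}).
\end{itemize}

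\subsection{Related Literature}

\paragraph{Welfare in random markets.} The model is that of \cite{BKK}, as is the observation that total quality is conserved in a balanced market. Che and Tercieux \cite{CT} show that Pareto efficient mechanisms are asymptotically payoff equivalent when utilities are bounded. For assignment problems with i.i.d.\ unbounded weights, which have no common term, the greedy rule is optimal to first order. See Mordant and Segers \cite{MS}, Lifshits and Tadevosian \cite{LT}, and Moskalenko \cite{Mos} for rectangular matrices. These are leading-order results, and they do not cover arbitrary capacities.

\paragraph{Congestion and monoculture.} That a shared signal can reduce welfare is a theme of \cite{KR,PG}, and \cite{KST} bounds the worst-case loss in a strategic model. Chiang et al.\ \cite{Chi} study congestion caused by recommendations in a school match. Corollary~\ref{cor:harm} gives the exact size of such a loss in the present model.

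\paragraph{Techniques.} Our benchmark is an ex ante relaxation in the tradition of Lai and Robbins \cite{LR} and Alaei \cite{Ala}. The constrained maximum in Corollary~\ref{cor:phase} resembles the ground state of Derrida's two-level random energy model \cite{Der}. The link between extreme-value noise, logit choice and exponential clocks is classical \cite{Yel}, and clocks are used to study limits of Luce permutations in \cite{BCD}. Gaussian choice is only locally logit, and the main work in Theorem~\ref{thm:fine} is to control that approximation as items sell out.

\subsection{Organization of the paper}
Section~\ref{sec:model} sets up the model. Section~\ref{sec:results} states and discusses the results, and Section~\ref{sec:conc} concludes. The appendices contain the proofs.

\section{Model}\label{sec:model}

\paragraph{Supply.} There are $N$ agents and $n\ge2$ items. Item $y$ has $C_y\ge1$ seats, and $S=\sum_yC_y\ge N$. (If agents outnumber seats, the first $S$ of them form such a market.) We put $p_y=\min\{1,C_y/N\}$ and call the market \emph{balanced} if $S=N$. The two settings in \eqref{eq:bkk} are $C_y\equiv N$, and $C_y\equiv1$ with $N=n$.

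\paragraph{Utility and information.} Agent $k$ has utility $(1-\rho)q_y+\rho\varphi_{ky}$ for item $y$, where $q_y\sim\mathcal N(\mu_q,\sigma_q^2)$ and $\varphi_{ky}\sim\mathcal N(\mu_\varphi,\sigma_\varphi^2)$. All agents see the same signal of $q_y$, with Gaussian noise of variance $\sigma_\varepsilon^2$. Agent $k$ sees a signal of $\varphi_{ky}$, with Gaussian noise of variance $\sigma_\delta^2$. All primitives and noises are independent. The posterior mean utility is then $\mu+V_{ky}$, where $\mu=(1-\rho)\mu_q+\rho\mu_\varphi$,
\[
V_{ky}=aQ_y+bZ_{ky},\qquad a=\frac{(1-\rho)\sigma_q^2}{\sqrt{\sigma_q^2+\sigma_\varepsilon^2}},\qquad b=\frac{\rho\,\sigma_\varphi^2}{\sqrt{\sigma_\varphi^2+\sigma_\delta^2}},
\]
and the $Q_y$ and $Z_{ky}$ are i.i.d.\ standard normal. Removing the ranking sets $a=0$, and removing personalization sets $b=0$. If both are removed, welfare is $\mu$. We assume $\sigma=\sqrt{a^2+b^2}>0$.

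\paragraph{Choice and welfare.} Agents choose in the order $1,\dots,N$. Let $A_k$ be the set of items with a free seat when agent $k$ arrives. She takes the item attaining $U_k=\max_{y\in A_k}V_{ky}$. The assignment is a function of the signals, so expected average true utility equals
\[
\AW=\mu+\frac1N\sum_{k=1}^N\E U_k .
\]
The first best $\FB$ is the corresponding value for a planner who sees all signals and assigns every agent a seat optimally.

\paragraph{Notation.} The standard normal density, distribution function and tail are $\phi$, $\Phi$ and $\Pb$. Let $z(p)=\Pb^{-1}(p)$ for $0<p<1$, and $z(p)=-\infty$ for $p\ge1$. Let $M(p)=\phi(z(p))/p$, with the convention $M(1)=z(1)M(1)=0$. We write $(Q,Z)$ for a pair of independent standard normals, and $V=aQ+bZ$.

\section{Agent Welfare and the Value of Information}\label{sec:results}

\subsection{Arbitrary capacities}

Item $y$ can serve at most a fraction $p_y$ of the agents, and at best it serves those with $Z_{ky}\ge z(p_y)$. The benchmark keeps these agent--item pairs and selects the most valuable of them, until there is one pair per agent on average. Formally, let
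\[
g(p,u)=\PP\big(Z\ge z(p),\ V\ge u\big),\qquad G(u)=\sum_yg(p_y,u),\qquad u^*=\inf\{u:G(u)\le1\}\in[-\infty,\infty).
\]
The \emph{shares} $x_y=g(p_y,u^*)$ sum to one. Define the \emph{ex ante benchmark} and the \emph{thickness} by
\[
\EA=\mu+\sum_y\E\big[V;\ Z\ge z(p_y),\ V\ge u^*\big],\qquad \theta=z\big(\max_yx_y\big).
\]
With equal capacities, $x_y=1/n$ and $\theta\sim\ell_n$, whatever the number of agents.

\begin{theorem}\label{thm:main}
The following hold for all $n$, $N$, capacity profiles and $a,b\ge0$.
\begin{enumerate}[label=(\alph*)]
\item $\EA-3\sigma\le\AW\le\FB\le\EA$.
\item There is an absolute constant $c$ such that $\EA-\AW\le\sigma(2\ln\theta+c)/\theta$ whenever $\theta\ge2$.
\item The supremum of $(\EA-\AW)/\sigma$ over all markets with $\theta\ge\theta_0$ is $(2+o(1))\ln\theta_0/\theta_0$ as $\theta_0\to\infty$.
\end{enumerate}
\end{theorem}

\paragraph{Proof sketch.} In any assignment, the expected fraction of agents with perceived utility at least $\mu+u$ is at most $G(u)$. Conversely, the predecessors of agent $k$ can exhaust items of total weight $\sum p_y$ at most $(k-1)/N$. So if $k/N<G(u)$, part of the mass counted by $G(u)$ is still available to her. By Gaussian isoperimetry, lowering the target $u$ slightly multiplies this mass by a large factor, and she is then very likely to reach the target. The proof never needs to know which items were taken.

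\medskip
The constants in the $O(\sigma)$ terms of the next two corollaries are absolute.

\begin{corollary}[Phase transition]\label{cor:phase}
Let $C_y\equiv C$, $\eta=(\ln(N/C))_+/\ln n\in[0,1]$ and $\eta^*=b^2/\sigma^2$. Then
\[
\AW=\mu+\Psi(\eta)\,\ell_n+O(\sigma),\qquad
\Psi(\eta)=\begin{cases}\sigma,&\eta\le\eta^*,\\ a\sqrt{1-\eta}+b\sqrt\eta,&\eta\ge\eta^*.\end{cases}
\]
Thus rankings alone are worth $a\sqrt{1-\eta}\,\ell_n+O(\sigma)$, and personalization adds $(\Psi(\eta)-a\sqrt{1-\eta})\,\ell_n+O(\sigma)$.
\end{corollary}

\begin{corollary}[Balanced markets]\label{cor:balanced}
In every balanced market, $\EA=\mu+b\sum_y\phi(z(p_y))$ and
\[
\AW=\mu+b\sum_yp_y\sqrt{2\ln(1/p_y)}+O(\sigma).
\]
\end{corollary}

\paragraph{Discussion.} The cases $\eta=0$ and $\eta=1$ of Corollary~\ref{cor:phase} give \eqref{eq:bkk}, with a bounded error. The threshold has a simple meaning. Without capacity limits, demand spreads over the best $n^{\eta^*+o(1)}$ items. Scarcity matters once agents need more items than that.

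The remark on general capacities in \cite{BKK} anticipates that bounded capacities preserve the scale $\ell_n$, with a leading constant that depends on the profile. Corollary~\ref{cor:balanced} confirms the scale, but shows that the constant is $b$ for every bounded profile. Only very unequal capacities change it. For instance, one item with $n$ seats and $n-1$ items with one seat give the constant $b/2$.

\subsection{Comparable capacities}

Fix $a,b>0$ and $K\ge1$, and consider markets with $n\to\infty$ and $\max_yC_y\le K\min_yC_y$. The capacities themselves may grow at any rate. Let $\bc=S/n$ and $\nu=N/S$, and suppose that
\[
\frac{(\ln(N/\bc))_+}{\ln n}\to\eta\in[0,1].
\]
Every sequence of markets has a subsequence with this property. With $H_j=1+\dots+1/j$, define for $0<r<1$
\[
\chi(r)=\frac1r\ln\bigg(\frac1n\sum_y\frac{\bc^{\,r-1}\,\Gamma(C_y+1-r)}{(1-r)\,\Gamma(C_y)}\bigg),\qquad
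\chi(0)=1+\gamma+\ln\bc-\sum_y\frac{C_y}SH_{C_y}.
\]

\begin{theorem}\label{thm:fine}
Let $\eta^*=b^2/\sigma^2$.
\begin{enumerate}[label=(\alph*)]
\item If $\eta\le\eta^*$, then $\AW=\mu+u^*+(\gamma+o(1))\,\sigma/\ell_n$. If $\eta<\eta^*$, then also $u^*=\sigma z(1/n)+o(1/\ell_n)$.
\item If $\eta>\eta^*$, put $\lambda=\sqrt{2\ln(N/\bc)}$ and $r=bM(\nu)/(a\lambda)$. Then $\limsup r<1$ and
\[
\AW=\mu+aM(\nu)+b\lambda-\frac b\lambda\bigg[\ln\frac{2\pi a\lambda^2\nu}{b}+\frac{1+z(\nu)M(\nu)}2-\gamma-\chi(r)+o(1)\bigg].
\]
\end{enumerate}
\end{theorem}

\paragraph{Proof sketch.} In case (a), the items that can sell out serve a vanishing fraction of the agents. In case (b), items sell out along a front that moves down the quality scale. Near the front, choice probabilities are asymptotically logit. Giving each item a Poisson clock, we locate the front to within $o(1/\lambda)$. Its speed then determines the total weight of the available items, and hence each agent's utility.

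\medskip
In a balanced market, $\nu=1$, $r=0$ and $\lambda=\ell_n$. The capacity profile then enters only through the term $b\chi(0)/\ell_n$. Unit capacities have $\chi(0)=\gamma$, which gives \eqref{eq:unit}.

\begin{corollary}[Cost of a ranking when fit is known]\label{cor:harm}
Let $N=n$ and $C_y\equiv1$, and fix $a,b>0$. Let $\AW_0$ be the welfare with the same $b$ and no ranking. Then
\[
\AW_0-\AW=\frac b{\ell_n}\Big[\frac12\ln\ln n+\ln\frac{2\sqrt\pi\,a}b-\frac12-\gamma+o(1)\Big],\qquad
\FB-\AW\sim\frac{b\ln\ln n}{2\ell_n}.
\]
\end{corollary}

\paragraph{Discussion.} In this market a ranking alone has no effect on welfare \cite{BKK}. Combined with personalization, it confines each agent to a quality window of width about $1/\ell_n$. She thus compares about $n/\ell_n$ items on fit rather than about $n$, while total quality stays the same. To leading order, this accounts for the whole loss against the first best.

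\paragraph{Scope and limitations.} Both theorems concern Gaussian primitives. Theorem~\ref{thm:main}(c) shows sharpness of the gap to $\EA$; it makes no claim about the worst-case gap to $\FB$. Theorem~\ref{thm:fine} keeps $a$, $b$ and $K$ fixed. For very unequal capacities we prove only the precision of Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conc}

The uncapacitated and unit-capacity formulas of \cite{BKK} are the endpoints of a single formula that holds for every capacity profile. Sequential choice comes within a bounded distance of the first best in every market, and within a vanishing distance in thick markets. It would be interesting to extend the expansion of Theorem~\ref{thm:fine} to very unequal capacities, and to find the analogue of Theorem~\ref{thm:main} for heavier tails.

\appendix

\section{Proof of Theorem \ref{thm:main}}

We take $\mu=0$ in all appendices. In this one we also scale so that $\sigma=1$.

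\subsection{Helper Results}

We use the following standard facts.
\begin{enumerate}[label=(G\arabic*)]
\item For $t\in\mathbb R$ and $d\ge0$, $\Pb(t-d)\ge e^{dt-d^2/2}\,\Pb(t)$. Equivalently, $\Pb(t+d)\le e^{-dt-d^2/2}\,\Pb(t)$. This follows by shifting the density.
\item $\Phi$ and $\Pb$ are log-concave. The hazard rate $\phi(t)/\Pb(t)$ lies in $(t,t_++1]$, and $\phi(t)/\Pb(t)-t\sim1/t$ as $t\to\infty$.
\item $M(p)$ is the largest conditional mean of $Z$ given an event of probability $p$. We have $M(p)\le\sqrt{2\ln(1/p)}\le M(p)+O(1)$, and $dM/d\ln(1/p)=M(p)-z(p)$. The expected maximum of $j$ standard normals is at most $M(1/j)$.
\item (Gaussian isoperimetry \cite{Bor,ST}.) If a Borel set in $\mathbb R^2$ has standard Gaussian measure $\Pb(t)$, its closed $d$-neighborhood has measure at least $\Pb(t-d)$.
\end{enumerate}

Let $R_y(u)=\PP(V_{ky}\ge u\mid Q_y)$ and $F(u)=N^{-1}\sum_k\PP(U_k\ge u)$. Given $Q$, the events $\{Z\ge z(p)\}$ and $\{V\ge u\}$ are nested. Hence
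\begin{equation}\label{eq:g}
g(p,u)=\E\min\{p,R_y(u)\}\qquad\text{for all }p>0.
\end{equation}
The functions $F$ and $\min\{1,G\}$ are the tails of probability distributions with means $\AW$ and $\EA$. So for every $\delta\ge0$,
\begin{equation}\label{eq:gap}
\EA-\AW=\delta+\int_{\mathbb R}e_\delta(u)\,du,\qquad e_\delta(u)=\min\{1,G(u)\}-F(u-\delta).
\end{equation}

\begin{lemma}\label{lem:count}
For every $u$:
\begin{enumerate}[label=(\roman*)]
\item $F(u)\le\min\{1,G(u)\}$, and the same holds for every feasible assignment;
\item $1-F(u)\le\Phi(u)$;
\item if $L>0$ and $X=\sum_y\min\{p_y,R_y(u)/L\}$, then $F(u)\ge\E\min\{1,X\}-1/L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The fraction of agents who receive $y$ and have $V_{ky}\ge u$ is at most $\min\{p_y,\#\{k:V_{ky}\ge u\}/N\}$. Given $Q_y$, its mean is at most $\min\{p_y,R_y(u)\}$. Sum over $y$ and use \eqref{eq:g}.

(ii) Fix $N$ seats in advance, and sort their qualities as $Q_{(1)}\ge\dots\ge Q_{(N)}$. The items containing the first $k$ of these seats have total capacity at least $k$, so one of them is in $A_k$. The fits of agent $k$ are independent of the qualities and of $A_k$. Thus $\PP(U_k<u)\le\PP(aQ_{(k)}+bZ<u)$, with $Z$ independent of the qualities. The sum of the right side over $k$ is $N\Phi(u)$.

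(iii) The items outside $A_k$ have $\sum p_y\le(k-1)/N$. Hence $\sum_{y\in A_k}R_y(u)\ge L(X-(k-1)/N)_+$, and
\begin{equation}\label{eq:avail}
\PP(U_k<u\mid (Q_y)_y,A_k)=\prod_{y\in A_k}(1-R_y(u))\le e^{-L(X-(k-1)/N)_+}.
\end{equation}
Averaging over $k$ gives $F(u)\ge\E\int_0^1(1-e^{-L(X-s)_+})\,ds\ge\E\min\{1,X\}-1/L$.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $p\le1$, $g(p,u)\le\Pb(t)$, $\delta\ge0$ and $L=e^{\delta t-\delta^2/2}$. Then $\E\min\{p,R_y(u-\delta)/L\}\ge g(p,u)$.
\end{lemma}

\begin{proof}
Write $g(p,u)=\Pb(t')$, so that $t'\ge t$ and $t'\ge z(p)$. Put $L'=\Pb(t'-\delta)/\Pb(t')$. By (G1), $L'\ge L$. By log-concavity, $\Pb(z(p)-\delta)\le L'p$.

Since $a^2+b^2=1$, the $\delta$-neighborhood of $\{Z\ge z(p),V\ge u\}$ in the $(Q,Z)$ plane lies in $\{Z\ge z(p)-\delta,V\ge u-\delta\}$. So (G4) gives $g(L'p,u-\delta)\ge L'g(p,u)$. By \eqref{eq:g}, this says $\E\min\{p,R_y(u-\delta)/L'\}\ge g(p,u)$. Replacing $L'$ by $L$ can only increase the left side.
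\end{proof}

Given $Z$, the probability of $\{V\ge u^*\}$ is nondecreasing in $Z$. Hence $p_y\Pb(u^*)\le x_y\le\Pb(u^*)$, and so
\begin{equation}\label{eq:harris}
u^*\le\theta,\qquad\sum_yp_y\le1/\Pb(u^*).
\end{equation}

\begin{lemma}\label{lem:key}
Let $u\ge u^*$ be finite and $\delta\ge0$. Put $t=\max\{\theta,u\}$ and $L=e^{\delta t-\delta^2/2}$. Then
\[
e_\delta(u)\le\frac1L+\frac12\min\Big\{\frac1L,\frac{\Pb(t)}{\Pb(u^*)}\Big\}^{1/2}.
\]
\end{lemma}

\begin{proof}
We have $G(u)\le1$ and $g(p_y,u)\le\min\{x_y,\Pb(u)\}\le\Pb(t)$. By Lemma~\ref{lem:shift}, we can multiply each variable $\min\{p_y,R_y(u-\delta)/L\}$ by a constant in $[0,1]$ so that its mean is exactly $g(p_y,u)$. Let $X'$ be the sum of the resulting independent variables. Then $\E X'=G(u)$, and by \eqref{eq:harris},
\[
\operatorname{Var}X'\le\sum_yg(p_y,u)\min\{p_y,1/L\}\le\min\{1/L,\ \Pb(t)/\Pb(u^*)\}.
\]
Lemma~\ref{lem:count}(iii) now gives
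\[
F(u-\delta)+1/L\ge\E\min\{G(u),X'\}=G(u)-\tfrac12\E|X'-G(u)|\ge G(u)-\tfrac12\sqrt{\operatorname{Var}X'}.\qedhere
\]
\end{proof}

\subsection{Proof of parts (a) and (b)}

\paragraph{Part (a).} Lemma~\ref{lem:count}(i) gives $\AW\le\FB\le\EA$. For the lower bound take $\delta=3/2$, and let $L_0(u)=e^{(3/2)(u-3/4)}$. For $u\ge u^*$, Lemma~\ref{lem:key} gives
\[
e_\delta(u)\le L_0(u)^{-1}+\tfrac12L_0(u)^{-1/2}.
\]
This also holds for $u<u^*$, because then $e_\delta(u)\le e_\delta(u^*)$ and the bound is decreasing. Its integral over $[3/4,\infty)$ is $4/3$. By Lemma~\ref{lem:count}(ii), the integral of $e_\delta$ over $(-\infty,3/4)$ is at most $\int_{-\infty}^{-3/4}\Phi=0.131\ldots<1/6$. So \eqref{eq:gap} gives $\EA-\AW\le3/2+4/3+1/6=3$.

\paragraph{Part (b).} Take $\delta=2\ln\theta/\theta<1$ and $u_1=\max\{u^*,-\theta\}\le\theta$. By \eqref{eq:gap}, it suffices to show that $\int e_\delta=O(1/\theta)$.

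\emph{Levels above $u_1$.} We apply Lemma~\ref{lem:key}. The term $1/L$ integrates to at most $e^{1/2}\theta^{-2}(2\theta+1/\delta)=O(1/\theta)$. For $u\ge\theta$, (G1) gives $\Pb(u)/\Pb(u^*)\le e^{-\theta(u-\theta)}$, so the square-root term contributes at most $1/\theta$ there. It remains to treat $[u_1,\theta]$, of length $d\le2\theta$. By (G1),
\[
\Pb(u^*)\ge\Pb(\theta-d/2)\ge e^{d\theta/4}\,\Pb(\theta).
\]
The square-root term therefore contributes at most $de^{-d\theta/8}=O(1/\theta)$ on this interval.

\emph{Levels below $u_1$.} Here $e_\delta(u)\le1-F(u)$. If $u_1=-\theta$, Lemma~\ref{lem:count}(ii) bounds the integral by $O(e^{-\theta^2/2})$. Otherwise $u_1=u^*$. Lemma~\ref{lem:key} at the level $u^*$, with shift $d$, gives
\begin{equation}\label{eq:low1}
1-F(u^*-d)\le\tfrac32e^{-d\theta/4}\qquad(0\le d\le\theta).
\end{equation}
This integrates to at most $6/\theta$. For $u\le u^*-\theta\le0$, we have both $1-F(u)\le\frac32e^{-\theta^2/4}$ and $1-F(u)\le\Phi(u)$. Taking the geometric mean of the two bounds,
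\begin{equation}\label{eq:low2}
\int_{-\infty}^{u^*-\theta}(1-F(u))\,du=O(e^{-\theta^2/8}).
\end{equation}
This proves part (b). \qed

\subsection{Proof of part (c)}

The upper bound follows from (b). For the lower bound take $a=0$, $b=1$, $J=\lceil\theta_0^2/\ln\theta_0\rceil$ and $m=\lceil1/(J\Pb(\theta_0))\rceil$. For $j=1,\dots,J$, let class $j$ consist of $m2^j$ items of capacity $h2^{J-j}$, where $h$ is a large integer. Let $N=S=Jm2^Jh$. Each class holds $N/J$ seats, and its items have $x_y=p_y=1/(Jm2^j)$. Thus $\theta\ge\theta_0$ and $\EA=J^{-1}\sum_jM(1/(Jm2^j))$.

Each agent chooses uniformly among the available items. The sales can therefore be generated by independent unit-rate Poisson processes, one per item, stopped at capacity. Let $h\to\infty$. With probability tending to one, the following holds for every $j$ at time $\frac32h2^{J-j}$: all classes $i\ge j$ are sold out, and no item has sold more than $2h2^{J-j}$ seats. The number of sales by that time is then at most
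\[
(J-j+1)N/J+m2^j\cdot2h2^{J-j}=(J-j+3)N/J.
\]
Consequently, an agent in a position in $((J-j)N/J,(J-j+1)N/J]$ finds all classes $i\ge j+3$ sold out. She faces fewer than $8m2^j$ items. By (G3),
\[
\liminf_{h\to\infty}(\EA-\AW)\ge\frac1J\sum_{j=1}^J\Big[M\Big(\frac1{Jm2^j}\Big)-M\Big(\frac1{8m2^j}\Big)\Big].
\]
All arguments $p$ here have $\ln(1/p)\sim\theta_0^2/2$, since $J=o(\theta_0^2)$. By (G2) and (G3), each bracket is $(1+o(1))\ln(J/8)/\theta_0=(2+o(1))\ln\theta_0/\theta_0$, uniformly in $j$. \qed

\section{Proof of Theorem \ref{thm:fine}}

\subsection{Proof of part (a)}

Scale so that $\sigma=1$, and write $\ell=\ell_n$. By \eqref{eq:g}, $g(p,u)$ is concave and nondecreasing in $p$, and vanishes as $p\to0$. So the shares are within a factor $K$ of one another, and $\theta\sim\ell$. The assumption $\eta\le b^2$ gives $z(p_y)\le(b+o(1))\ell$. Conditioning on $V$,
\begin{equation}\label{eq:int}
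g(p,u)=\int_u^\infty\phi(v)\,\Pb\Big(\frac{z(p)-bv}a\Big)\,dv.
\end{equation}
For small fixed $\epsilon>0$, this yields $G((1-\epsilon)\ell)\ge n^{1-(1-\epsilon)^2-(b\epsilon/a)^2-o(1)}\to\infty$. As $u^*\le\theta$, we obtain $u^*\sim\ell$.

\paragraph{Step 1: $G$ is insensitive to the capacities.} We claim that for fixed $L\in(0,1]$ and $x\in\mathbb R$,
\begin{equation}\label{eq:insens}
\sum_yg(Lp_y,u^*+x/\ell)\to e^{-x}.
\end{equation}
Put $\alpha_y=(z(p_y)-bu^*)/a\le o(\ell)$. Substitute $v=u^*+t/\ell$ in \eqref{eq:int}, and consider the ratio
\[
\Pb\big((z(Lp_y)-bv)/a\big)\big/\Pb(\alpha_y).
\]
It tends to $1$, uniformly in $y$ and in bounded $t$. Indeed, if $z(p_y)\le b\ell/2$, then numerator and denominator both tend to $1$. Otherwise their arguments differ by $O(1/\ell)$, in a range where the hazard rate is $o(\ell)$. The hazard bound also shows that the ratio is at most $e^{o(1)t_+}$ for all $t$. Moreover, $\phi(v)/\phi(u^*)$ tends to $e^{-t}$ and is at most $e^{-tu^*/\ell}$. By dominated convergence,
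\[
g(Lp_y,u^*+x/\ell)=(e^{-x}+o(1))\,\phi(u^*)\Pb(\alpha_y)/\ell,
\]
uniformly in $y$. Since $G(u^*)=1$, this proves \eqref{eq:insens}. The same domination gives $G(u^*+x/\ell)=O(e^{-x/2})$ for $x\ge0$. If $\eta<b^2$, then $\Pb(\alpha_y)\to1$. In that case $n\Pb(u^*)\to1$, so $u^*=z(1/n)+o(1/\ell)$.

\paragraph{Step 2: the limit law.} Fix $x$ and $\zeta\in(0,1/2)$, and let $u=u^*+x/\ell$. Apply \eqref{eq:avail} with $L=\zeta$. Using $e^{-t}\le1-(1-\zeta)t$ on $[0,\zeta]$ and the independence of the qualities,
\[
1-F(u)\le e^\zeta\prod_y\E e^{-\min\{\zeta p_y,R_y(u)\}}\le\exp\big(\zeta-(1-\zeta)e^{-x}+o(1)\big).
\]
For the opposite bound, call $y$ \emph{hot} if $R_y(u)>2\zeta p_y$. By \eqref{eq:g} and \eqref{eq:insens},
\[
\zeta\,\E\sum_{y\text{ hot}}p_y\le\sum_y\big(g(2\zeta p_y,u)-g(\zeta p_y,u)\big)\to0.
\]
So hot items serve a vanishing fraction of the agents. Any other agent with $U_k\ge u$ has $V_{ky}\ge u$ for some item that is not hot. For these items, $1-R_y(u)\ge\exp(-\min\{2\zeta p_y,R_y(u)\}/(1-2\zeta))$. Jensen's inequality and \eqref{eq:insens} give
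\[
F(u)\le1-\exp\big(-e^{-x}/(1-2\zeta)\big)+o(1).
\]
Letting $\zeta\to0$, we get $F(u^*+x/\ell)\to1-\exp(-e^{-x})$. This is the tail of the Gumbel law, whose mean is $\gamma$. The upper tail is dominated because $F\le G$, and the lower tail is controlled by \eqref{eq:low1} and \eqref{eq:low2}. Hence $\ell(\AW-u^*)\to\gamma$. \qed

\subsection{The utility of a single agent}

We now scale so that $b=1$, and put $v_y=aQ_y$. Adding agents at the end of the order does not affect earlier ones, so we may run the process until all $S$ seats are sold.

\begin{proposition}\label{prop:agent}
Fix $\eta_0\in(\eta^*,1)$. For an agent $k$, put $m=k/\bc$, $s=k/S$, $\lambda=\sqrt{2\ln m}$ and $r=M(s)/(a\lambda)$. Uniformly over agents with $m\ge n^{\eta_0}$ and $s\le1-(\ln n)^{-2}$,
\[
\E U_k=az(s)+\lambda+\frac1\lambda\Big[\chi(r)+\gamma+\ln\frac r{\lambda\sqrt{2\pi}}+o(1)\Big].
\]
\end{proposition}

Fix such an agent, and take $n$ large. We have $\lambda^2=\Theta(\ln n)$. By (G3), and since $M(s)$ is at least a constant times $1-s$,
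\[
\lambda^{-6}\le r\le r_0:=a^{-1}\sqrt{(1-\eta_0)/\eta_0}<1.
\]
Write $w=az(s)$, $\chi=\chi(r)$ and $t_y=\lambda(v_y-w)$, and let $B=30/(1-r_0)$.

\subsubsection{Choice is locally logit}

Condition on the qualities. For a set $A$ of items, let $P_A(y)$ be the probability that an agent facing $A$ chooses $y$, with $P_A(y)=0$ for $y\notin A$. Let $\bar U(A)$ be her expected utility, and let $W(A)=\sum_{y\in A}e^{t_y}$. Call $A$ \emph{regular} if
\[
\max_{y\in A}t_y\le40\ln\lambda,\qquad m\lambda^{-8}\le W(A)\le m\lambda^{50},\qquad\sum_{y\in A:\ t_y<-B\ln\lambda}e^{t_y}\le m\lambda^{-20}.
\]

\begin{lemma}\label{lem:logit}
Uniformly over regular sets $A$:
\begin{enumerate}[label=(\roman*)]
\item $\bar U(A)=u_A+(\gamma+o(1))/\lambda$, where $u_A=w+\lambda+\lambda^{-1}\ln\big(W(A)/(m\lambda\sqrt{2\pi})\big)$;
\item $P_A(y)\ge(1-o(1))\,e^{t_y}/W(A)$ for $y\in A$ with $t_y\ge-B\ln\lambda$;
\item $P_{A'}(y)\le(1+o(1))\,e^{t_y}/W(A)$ for all $A'\supseteq A$ and all $y$.
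\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_y=\lambda(v_y+Z_{ky}-u_A)$. Since $\phi(\lambda)=1/(m\sqrt{2\pi})$, the density of $X_y$ is
\[
f_y(x)=\frac{e^{t_y}}{W(A)}\,e^{-x}\,e^{-h^2/(2\lambda^2)},\qquad h=x-t_y+\ln\frac{W(A)}{m\lambda\sqrt{2\pi}}.
\]
The last factor is at most $1$. It tends to $1$ for bounded $x$ and $|t_y|=O(\ln\lambda)$. By regularity, $\sum_{y\in A}\PP(X_y>x)\to e^{-x}$, and the largest summand tends to $0$. So the distribution function $H$ of $\max_{y\in A}X_y$ tends to $\exp(-e^{-x})$. The same holds for the function $H_y$ obtained by omitting any one item $y$.

We have $1-H(x)\le e^{-x}$. The functions $H$ and $H_y$ are log-concave, and their logarithms increase by $e^2-e+o(1)>2$ between $-2$ and $-1$. Hence they are at most $e^{2(x+2)}$ for $x\le-2$. Dominated convergence now gives (i), and also $\int e^{-x}H_y(x)\,dx\to1$. Parts (ii) and (iii) follow from $P_A(y)=\int f_yH_y$ for $y\in A$, and $P_{A'}(y)\le\int f_yH_y$.
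\end{proof}

\subsubsection{Clocks and seat counts}

Give each item an independent unit-rate Poisson process with points $T_{y,1}<T_{y,2}<\cdots$, independent of the qualities. While the available set is $A$, run the clock of $y$ at speed $P_A(y)$. Sell seat $(y,j)$, for $j\le C_y$, when that clock reaches $T_{y,j}$. This is the usual time-change construction \cite[Chapter 6]{EK}. By memorylessness, the order of sales has the law of our market. The speeds sum to one, so the times $\xi_1,\xi_2,\dots$ between sales are i.i.d.\ standard exponential. Seat $(y,j)$ is among the first $i$ sold if and only if
\[
T_{y,j}\le\Lambda_y(i):=\sum_{i'\le i}\xi_{i'}P_{A_{i'}}(y).
\]
Define the \emph{score} of a seat by $D_{y,j}=t_y-\ln(T_{y,j}/\bc)$. We will show that seats sell essentially in decreasing order of score.

Let $\cS(t)=S\,\Pb(z(s)+t/(a\lambda))$ be the expected number of seats with $t_y>t$. Then $\cS(0)=k$ and
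\[
-\cS'(t)=kr\exp\Big(-\frac{tz(s)}{a\lambda}-\frac{t^2}{2a^2\lambda^2}\Big),\qquad0\le r-\frac{z(s)}{a\lambda}=O\Big(\frac{\sqrt{\ln\lambda}}\lambda\Big).
\]
The second estimate uses (G2) and $s\le1-(\ln n)^{-2}$. Together with log-concavity, this gives
\begin{equation}\label{eq:S}
\cS(t)\le ke^{-rt}\ \text{ for all }t,\qquad-\cS'(t)=(1+o(1))\,kre^{-rt}\ \text{ for }|t|=O(\ln\lambda).
\end{equation}
In particular,
\begin{equation}\label{eq:weight}
\sum_y\E[e^{t_y};\,t_y\le t]\le\frac1{\bc}\int_{-\infty}^te^x\cS(x)\,dx\le\frac{m\,e^{(1-r)t}}{1-r_0}.
\end{equation}

Let $Y=\ln(T_{y,j}/\bc)$ for a uniformly random seat $(y,j)$. Then $\PP(Y<-x)\le e^{-x}$ and $\PP(Y>x)\le Ke^{-x}$. The identities
\[
\sum_{j\le C}\frac{\Gamma(j-r)}{\Gamma(j)}=\frac{\Gamma(C+1-r)}{(1-r)\Gamma(C)},\qquad\sum_{j\le C}\E\ln T_{y,j}=C(H_C-1-\gamma)
\]
follow by induction on $C$. They show that $\E e^{-rY}=e^{r\chi(r)}$ and $\chi(0)=-\E Y$. By the tail bounds on $Y$, the function $\chi$ is bounded and Lipschitz on $[0,r_0]$, uniformly over markets.

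Next, write
\[
\frac{\cS(x)-ke^{-rx}}{kr}=\int_0^x\Big(e^{-rt}+\frac{\cS'(t)}{kr}\Big)dt.
\]
The integrand tends to zero locally uniformly. It is bounded in absolute value by $2e^{r_1|t|}$, for any fixed $r_1\in(r_0,1)$. The tail bounds on $Y$ therefore give, for fixed $x$,
\begin{equation}\label{eq:score}
\cS(x)=k(e^{-rx}+o(r)),\qquad\E\,\#\{\text{seats}:D_{y,j}\ge\chi+x\}=\E\,\cS(\chi+x+Y)=k(e^{-rx}+o(r)).
\end{equation}

\subsubsection{Proof of Proposition \ref{prop:agent}}

Fix a small $\zeta>0$ and put $\epsilon=\zeta^2$. Let $t_*=7\ln\lambda$, $k_1=\lfloor\cS(t_*)\rfloor$, $k_2=\lfloor\cS(-1)\rfloor$ and $W_i=W(A_i)$. Let $\mathcal E$ be the event that the following all hold.
\begin{enumerate}[label=(E\arabic*)]
\item The numbers of seats with $t_y>t$, for $t\in\{-2,t_*-1,t_*+1\}$, are within $k\lambda^{-20}$ of their means. So are the numbers of seats with $D_{y,j}\ge\chi+x\pm\epsilon$, for $x\in\{-\zeta,0,\zeta\}$.
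\item $\sum_{t_y\le40\ln\lambda}e^{t_y}\le m\lambda^{50}$ and $\sum_{t_y<-B\ln\lambda}e^{t_y}\le m\lambda^{-20}$.
\item At most $k\lambda^{-20}$ seats have $t_y\le t_*+1$ and $T_{y,j}\le4\bc(\lambda^{-37}e^{t_y}+n^{-2})$. At most $k\lambda^{-20}$ seats have $t_y<-B\ln\lambda$ and $D_{y,j}\ge\chi-2$.
\item $T_{y,C_y}\le\bc\lambda^3$ for all $y$, and $|\sum_{i'\le i}\xi_{i'}-i|\le k\lambda^{-20}$ for all $i\le k_2$.
\end{enumerate}
Each count in (E1) has mean $O(k)$ and is a sum of independent terms in $[0,K\bc]$, one per item. So its variance is $O(k^2/m)$, and Chebyshev's inequality applies. For (E2) and (E3), use Markov's inequality and \eqref{eq:weight}. Here a clock has on average $t$ points in $[0,t]$, so both counts in (E3) have mean $O(k\lambda^{-30})$. For (E4), use $\PP(T_{y,C}>t)\le2^Ce^{-t/2}$ and Kolmogorov's maximal inequality. Altogether, $\PP(\mathcal E^c)=O(\lambda^{-10})$. Steps 1--4 take place on $\mathcal E$.

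\paragraph{Step 1: many items remain near the front.} Let $t\in\{-1,t_*\}$. By \eqref{eq:S},
\[
\cS(t-1)-\cS(t)\ge(1-o(1))\,kre^{-rt}\ge(1-o(1))\,k\lambda^{-13}.
\]
By (E1), for $i\le\cS(t)+1$ the set $A_i$ therefore contains at least $mre^{-rt}/(2K)$ items with $t_y>t-1$.

Take $t=-1$. For $i\le k_2$, the set $A_i$ has at least $m\lambda^{-7}+2$ items with $t_y>-2$, so $W_i\ge m\lambda^{-8}$. Take $t=t_*$ and use $k_1\le ke^{-rt_*}$. This gives
\begin{equation}\label{eq:early}
k_1/W_{k_1+1}\le2eK\bc\,e^{-t_*}/r=o(\bc).
\end{equation}
We also record a consequence of \eqref{eq:S}:
\begin{equation}\label{eq:k1}
k_1\ge\cS(t_*+1)+k\lambda^{-14}.
\end{equation}

\paragraph{Step 2: no item remains far above the front.} Suppose that some $y\in A_{k_1+1}$ has $t_y>40\ln\lambda$. Then $\Lambda_y(k_1)\le\bc\lambda^3$ by (E4). Put $\delta=\ln\lambda/\lambda$. Let $i\le k_1$, and let $y'\in A_i$ have $t_{y'}\le t_*+1$.

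Consider an agent with fresh fits who faces $A_i$, and let $U'$ be her best utility in $A_i\setminus\{y,y'\}$. By Step 1,
\[
\PP(U'<w+\lambda-12\delta)\le\exp\big(-m\lambda^{-7}\,\Pb(\lambda-11\delta)\big)\le e^{-\lambda^3/3}\le n^{-3}.
\]
For $u\ge w+\lambda-12\delta$, apply (G1) with $d=w+40\delta-v_{y'}>0$:
\[
\Pb(u-v_{y'})\le e^{-d(\lambda-52\delta)-d^2/2}\,\Pb(u-w-40\delta)\le2\lambda^{-40}e^{t_{y'}}\,\Pb(u-v_y).
\]
If her utility for $y$ exceeds $U'$, she chooses $y$ or $y'$. Hence
\[
P_{A_i}(y')\le2\lambda^{-40}e^{t_{y'}}\big(P_{A_i}(y)+P_{A_i}(y')\big)+n^{-3},
\]
and so $P_{A_i}(y')\le4\lambda^{-40}e^{t_{y'}}P_{A_i}(y)+2n^{-3}$. The last bound is trivial if $y'\notin A_i$.

Multiply by $\xi_i$ and sum over $i\le k_1$, using $\sum_{i\le k_1}\xi_i\le2k_1\le2n\bc$. We get $\Lambda_{y'}(k_1)\le4\bc(\lambda^{-37}e^{t_{y'}}+n^{-2})$ for every $y'$ with $t_{y'}\le t_*+1$. By (E1) and (E3), at most $\cS(t_*+1)+2k\lambda^{-20}$ seats are then sold to the first $k_1$ agents. This contradicts \eqref{eq:k1}.

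So no such $y$ exists. With Step 1 and (E2), this shows that $A_i$ is regular for $k_1<i\le k_2$.

\paragraph{Step 3: the position of the front.} For $k_1<i\le k_2$, let $\tau_i=\sum_{k_1<i'\le i}\xi_{i'}/W_{i'}$. Lemma~\ref{lem:logit} gives
\begin{align*}
\Lambda_y(i)&\le e^{t_y}\big((1+o(1))\tau_i+o(\bc)\big)&&\text{for all }y,\\
\Lambda_y(i)&\ge(1-o(1))\,e^{t_y}\tau_i&&\text{for }y\in A_{i+1}\text{ with }t_y\ge-B\ln\lambda.
\end{align*}
In the first line, the first $k_1$ sales are handled by Lemma~\ref{lem:logit}(iii) with $A=A_{k_1+1}$, and by \eqref{eq:early}.

Let $x\in\{-\zeta,0,\zeta\}$ and $i=i(x):=\lfloor\cS(x)\rfloor$. By \eqref{eq:score}, $i=k(e^{-rx}+o(r))$. Note also that $k\lambda^{-20}=o(kr)$.

If $\tau_i\le\bc\,e^{-\chi-x-2\epsilon}$, then each of the first $i$ seats sold has score at least $\chi+x+\epsilon$. By (E1) and \eqref{eq:score}, this forces $i\le k(e^{-r(x+\epsilon)}+o(r))$, which is false.

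If $\tau_i\ge\bc\,e^{-\chi-x+2\epsilon}$, then every seat with score at least $\chi+x-\epsilon$ and $t_y\ge-B\ln\lambda$ is among the first $i$ sold. By (E1), (E3) and \eqref{eq:score}, this forces $i\ge k(e^{-r(x-\epsilon)}+o(r))$, which is also false. Therefore
\[
\tau_{i(x)}=\bc\,e^{-\chi}\big(e^{-x}+O(\zeta^2)\big).
\]

\paragraph{Step 4: the available weight.} Since $W_i$ is nonincreasing, (E4) gives
\[
\tau_k-\tau_{i(\zeta)}\le(1+o(1))\frac{k-i(\zeta)}{W_k},\qquad\tau_{i(-\zeta)}-\tau_k\ge(1-o(1))\frac{i(-\zeta)-k}{W_k}.
\]
By Step 3, both left sides equal $\bc\,e^{-\chi}\zeta(1+O(\zeta))$. Both numerators on the right equal $kr\zeta(1+O(\zeta)+o(1))$. Hence $W_k=mre^\chi(1+O(\zeta)+o(1))$. By Lemma~\ref{lem:logit}(i), on $\mathcal E$,
\[
\bar U(A_k)=w+\lambda+\frac1\lambda\Big[\chi+\gamma+\ln\frac r{\lambda\sqrt{2\pi}}+O(\zeta)+o(1)\Big].
\]

Finally, $\E U_k=\E\bar U(A_k)$. We always have $|\bar U(A_k)|\le\max_y|v_y|+\ell_n$, and this bound has $L^2$ norm $O(\lambda)$. By the Cauchy--Schwarz inequality, $\mathcal E^c$ contributes $O(\lambda^{-4})$. Letting $\zeta\to0$ completes the proof. \qed

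\subsection{Proof of part (b)}

Now $\lambda$ and $r$ have their meaning from Theorem~\ref{thm:fine}, and $\lambda_k,r_k$ denote the quantities in Proposition~\ref{prop:agent}. Fix $\eta_0\in(\eta^*,\eta)$. As before, (G3) gives $r\le r_0<1$ for large $n$.

Discard the agents with $k<N(\ln n)^{-2}$ or $k>S(1-(\ln n)^{-2})$. They form a fraction $O((\ln n)^{-2})$ of the $N$ agents, and each has $|\E U_k|=O(\lambda)$. Their contribution is $o(1/\lambda)$.

The proposition applies to all other agents. For them, with $s=k/S$,
\[
\lambda_k=\lambda+\frac{\ln(s/\nu)+o(1)}\lambda,\qquad r_k=r+o(1),\qquad\ln r_k=-\frac{z(s)^2}2-\ln\big(a\lambda s\sqrt{2\pi}\big)+o(1).
\]
The middle estimate holds because $M(s)-M(\nu)=O(\ln\lambda)$ by (G3). The bracket in the proposition is $O(\ln\lambda)$, so its prefactor $1/\lambda_k$ can be replaced by $1/\lambda$. We obtain
\[
\E U_k=az(s)+\lambda+\frac1\lambda\Big[\chi(r)+\gamma-\frac{z(s)^2}2-\ln(2\pi a\lambda^2\nu)+o(1)\Big].
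\]
Now average over $k$. The functions $z$ and $z^2$ are piecewise monotone, so the sums may be replaced by integrals with error $O(\lambda/N)$. Extending the integrals over the discarded ranges costs $O(\lambda(\ln n)^{-2})$. It remains to use
\[
\frac1\nu\int_0^\nu z(s)\,ds=M(\nu),\qquad\frac1\nu\int_0^\nu z(s)^2\,ds=1+z(\nu)M(\nu),
\]
and to undo the scaling $b=1$. \qed

\section{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary \ref{cor:phase}]
Here $p_y=p=n^{-\eta}$ and $\Psi(\eta)=\max_{\eta\le t\le1}(a\sqrt{1-t}+b\sqrt t)$. By Theorem~\ref{thm:main}(a), it suffices to estimate $\EA=\E[V\mid\mathcal R]$, where $\mathcal R=\{Z\ge z(p),V\ge u^*\}$ has probability $1/n$.

The event $\mathcal R$ maximizes the conditional mean of $V$ among subsets of $\{Z\ge z(p)\}$ of probability $1/n$. For $t\in[\eta,1]$, one such subset is $\{Z\ge z(n^{-t}),Q\ge z(n^{t-1})\}$. By (G3),
\[
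\EA\ge\max_{\eta\le t\le1}\big(aM(n^{t-1})+bM(n^{-t})\big)\ge\Psi(\eta)\ell_n-O(\sigma).
\]
For the upper bound, let $h(Z)=\PP(\mathcal R\mid Z)$ and $I=\E[\ln(nh(Z))\mid\mathcal R]$. This is the relative entropy of the law of $Z$ given $\mathcal R$ with respect to the standard normal law. The entropy inequality $t\,\E[Z\mid\mathcal R]\le I+t^2/2$ gives $\E[Z\mid\mathcal R]\le\sqrt{2I}$. The conditional law lives on a set of Gaussian measure at most $p$, and $h\le1$, so $\eta\ln n\le I\le\ln n$. By (G3) and Jensen's inequality,
\[
\E[Q\mid\mathcal R]\le\E\big[\sqrt{2\ln(1/h(Z))}\,\big|\,\mathcal R\big]\le\sqrt{2(\ln n-I)}.
\]
Hence $\EA\le\Psi(\eta)\ell_n$. The value of rankings alone is the case $b=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:balanced}]
Since $\sum_yp_y=1$, we have $u^*=-\infty$. Thus $\EA=b\sum_y\phi(z(p_y))=b\sum_yp_yM(p_y)$. Apply (G3) and Theorem~\ref{thm:main}(a).
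\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:harm}]
The expected maximum of $j$ standard normals is $\ell_j+[\gamma-\ln(\ell_j\sqrt{2\pi})+o(1)]/\ell_j$. This is classical, and is also Lemma~\ref{lem:logit}(i) with equal qualities. Averaging over $j\le n$ gives
\[
\AW_0=b\ell_n-\frac b{\ell_n}\big[\ln(\ell_n\sqrt{2\pi})+1-\gamma+o(1)\big].
\]
Subtracting \eqref{eq:unit} proves the first claim. A planner who lets agents choose on fit alone attains $\AW_0$, because total quality is fixed. So $\AW_0\le\FB\le\EA=bM(1/n)=\AW_0+O(1/\ell_n)$, which proves the second claim.
\end{proof}

\end{document}
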